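\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\wot}{\mathbin{\widehat\otimes}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\bsp}{\overline{\operatorname{sp}}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Reg}{\operatorname{Reg}}

\begin{document}

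\title[Classical limits and coproducts]{Classical limits of quantum affine vertex algebras and injectivity of coproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be the Kac-Moody Lie algebra of a symmetrizable generalized Cartan matrix $(a_{ij})$, and let $\Delta$ be Kong's coproduct for the quantum affine vertex algebras $V_\hbar^\ell$ and $L_\hbar^\ell$ of $\g$. We prove a Poincar\'e-Birkhoff-Witt theorem for $V_\hbar^\ell$ and deduce that $\Delta:V_\hbar^{\ell+\ell'}\to V_\hbar^\ell\wot V_\hbar^{\ell'}$ is a split embedding for every $\g$ and all complex levels. The natural map from the affine vertex algebra onto the classical limit of $V_\hbar^\ell$ is an isomorphism if and only if, for all $i\ne j$, one of $a_{ij}$, $a_{ji}$ divides the other. On the integrable quotients $L_\hbar^\ell$, the coproduct is a split embedding at all levels if $a_{ij}$ and $a_{ji}$ are coprime whenever $i\neq j$ and $a_{ij}\ne0$. This condition is also necessary in symmetric type and in rank two.
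\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a finite dimensional simple Lie algebra. The diagonal action of $\hat\g$ on two vacuum modules gives a vertex algebra homomorphism $X^{\ell+\ell'}\to X^\ell\ot X^{\ell'}$. Here $X$ is the universal affine vertex algebra $V$ or, at positive integral levels, its simple quotient $L$. These homomorphisms are injective, so the algebra of level $\ell+\ell'$ is realized inside the tensor product.

Quantum vertex algebras were introduced by Etingof and Kazhdan \cite{EK}, and the $\hbar$-adic theory was developed by Li \cite{Li}. Using the deformation method of \cite{JKLT}, Kong \cite{K1} attached $\hbar$-adic quantum vertex algebras $V_\hbar^\ell$ and $L_\hbar^\ell$ to a symmetrizable generalized Cartan matrix $A=(a_{ij})$. The main theorem of \cite{K2} provides coassociative homomorphisms $\Delta:X_\hbar^{\ell+\ell'}\to X_\hbar^\ell\wot X_\hbar^{\ell'}$ into twisted tensor products.

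That theorem leaves open whether $\Delta$ is injective, and whether it reduces to the classical map. The difficulty is that the algebras are quotients by saturated ideals, so their classical limits might be too small. To our knowledge, the limit has been identified only for $L_\hbar^\ell$ in finite type \cite{K1}; see the account in \cite{K3}. For the double Yangian analogue of $V_\hbar^\ell$, Kong and Li \cite{KL} raise the question already in finite type. For the related associative algebras, flatness theorems were proved in finite and affine types by Enriquez \cite{En}, Guay, Regelskis and Wendlandt \cite{GRW}, and Yang and Zhao \cite{YZ}. In general type, Hernandez \cite{He} proved a triangular decomposition, and Negu\c{t} \cite{Ne} found the extra relations that make the Hopf pairing perfect for symmetric $A$.

In this paper we settle both questions for $V_\hbar^\ell$, for every $A$ and every level. Two arithmetic conditions appear:
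\begin{itemize}
\item[(D)] for all $i\ne j$, one of $a_{ij}$, $a_{ji}$ divides the other;
\item[(C)] for all $i\ne j$ with $a_{ij}\neq0$, the integers $a_{ij}$, $a_{ji}$ are coprime.
\end{itemize}
We prove in Theorem \ref{thm:main} that $\Delta$ is always a split embedding on $V_\hbar^{\ell+\ell'}$, and that the natural map $V^\ell\to V_\hbar^\ell/\hbar V_\hbar^\ell$ is an isomorphism if and only if (D) holds. So it is an isomorphism in all finite, affine and symmetric types, but not when $(a_{12},a_{21})=(-2,-3)$.

On $L_\hbar^{\ell+\ell'}$ we show that $\Delta$ is a split embedding under (C), and that the classical limit is $L^{\ell+\ell'}$ under (C) and (D). This covers all simply-laced types and all finite and affine types except $A_1^{(1)}$. If $A$ is symmetric or of rank two and (C) fails, then $\Delta$ is not injective at some levels. For $L_\hbar^\ell$ our answer is not complete: we do not know whether (C) is necessary for every $A$, and we do not determine the classical limit in general.

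Several tools come from earlier work. The description of dual spaces by symmetric polynomials and their filtration by specializations are due to Feigin and Stoyanovsky \cite{FS}. Wheel conditions come from \cite{FO}; see also \cite{FJMM}. The varieties in Lemma \ref{lem:geom} are variants of the module varieties of \cite{GLS}, and the recursion in Section \ref{sec:corr} is of the kind used by Korepin \cite{Ko}. Proposition \ref{prop:free} is modelled on vertex representations \cite{Ji}. Our use of principal subspaces and Weyl translations follows Georgiev \cite{Ge} and Butorac, Ko\v zi\'c and Primc \cite{BKP}.

Section \ref{sec:qva} recalls the algebras. Section \ref{sec:wheel} determines when the wheel conditions deform flatly. Section \ref{sec:corr} constructs linear functionals on the algebras from correlation functions. Section \ref{sec:main} states and proves the main theorem.

We write $\N$ and $\Z_+$ for the nonnegative and the positive integers. A bar denotes reduction modulo $\hbar$; for instance $\bar V^\ell=V_\hbar^\ell/\hbar V_\hbar^\ell$. A map of topologically free $\C[[\hbar]]$-modules is a \emph{split embedding} if it has a $\C[[\hbar]]$-linear left inverse. This holds exactly when its reduction is injective. Statement numbers in \cite{K2} refer to the arXiv version.

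\section{Quantum affine vertex algebras}\label{sec:qva}

Let $A=(a_{ij})_{i,j\in I}$, with $I$ finite and totally ordered. Choose relatively prime $r_i\in\Z_+$ such that $b_{ij}=r_ia_{ij}$ is symmetric, and let $r$ be their least common multiple. For symmetric $A$ we take $r_i=1$.

Put $x_{(i,\pm)}=x_i^\pm$, $N((i,\pm),(j,\pm))=1-\delta_{ij}$ and $N((i,\pm),(j,\mp))=2\delta_{ij}$. For $\ell\in\C$, let $F^\ell$ be the vertex algebra generated by the $h_i$ and $x_i^\pm$, subject to
\[
(h_i)_nh_j=\delta_{n,1}b_{ij}r\ell\vac,\qquad (h_i)_nx_j^\pm=\pm\delta_{n,0}b_{ij}x_j^\pm\qquad(n\ge0),
\]
and $(x_\alpha)_nx_\beta=0$ for $n\ge N(\alpha,\beta)$. Put $k_i=r\ell/r_i$. The quotient $V^\ell$ is defined by $(x_i^+)_0x_i^-=h_i/r_i$, $(x_i^+)_1x_i^-=k_i\vac$, and the vanishing of the \emph{Serre elements} $(x_i^\pm)_0^{1-a_{ij}}x_j^\pm$, $i\neq j$. For $\ell\in\Z_+$, the further quotient $L^\ell$ is defined by $(x_i^\pm)_{-1}^{k_i}x_i^\pm=0$.

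Put $\kappa=2r\ell\hbar$, $f(z)=e^{z/2}-e^{-z/2}$ and
\[
g_{ij}(z)=\frac{f(z+b_{ij}\hbar)}{f(z-b_{ij}\hbar)},\qquad
\zeta_{ij}(z)=\pm\frac{f(z-b_{ij}\hbar)}{f(z)^{\delta_{ij}}},
\]
where the sign is $+$ for $i\le j$ and $-$ for $i>j$. Set
\begin{gather*}
\theta_{(i,\pm),(j,\pm)}(z)=\zeta_{ij}(z),\qquad
\theta_{(i,+),(j,-)}(z)=(z(z+\kappa))^{\delta_{ij}},\\
\theta_{(i,-),(j,+)}(z)=(z(z-\kappa))^{\delta_{ij}}g_{ij}(z).
\end{gather*}
Then
\begin{equation}\label{eq:theta}
\theta_{\beta\alpha}(-z)=g_{ij}(z)^{\epsilon\epsilon'}\theta_{\alpha\beta}(z)\qquad\text{for }\alpha=(i,\epsilon),\ \beta=(j,\epsilon').
\end{equation}
Our variables carry \emph{colours} in $I$, and \emph{symmetric} means symmetric in the variables of each colour. For variables $x,y$ of colours $i,j$ we write $\zeta(x,y)=\zeta_{ij}(x-y)$. Note that $\zeta(x,y)\equiv\zeta(y,x)$ modulo $\hbar$.

\begin{de}
A \emph{string} of colour $i$, length $k$ and centre $y$ is the substitution of $y+(k-1-2s)r_i\hbar$, $0\le s<k$, for $k$ variables of colour $i$. A \emph{wheel} is a string of colour $i$ and length $1-a_{ij}$ whose centre is a variable of colour $j\ne i$. \emph{Classical} strings and wheels are obtained by putting $\hbar=0$.
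\end{de}

Write $x\to y$ if $\zeta(x,y)=0$. The variables of a wheel form an oriented cycle: it runs down the string from $s=0$ to $s=-a_{ij}$, passes to the centre, and returns to $s=0$.

The $\hbar$-adic quantum vertex algebra $F_\hbar^\ell$ of \cite{K1,K2} is the module $F^\ell[[\hbar]]$ with a deformed vertex operator map. We write $Y$ for the undeformed map, and $h_i(z)$, $x_i^\pm(z)$ for the deformed generating fields. We use the following facts from \cite{K2}.

\smallskip\noindent(Q1) (Proposition 6.4, Lemma 6.6 and \S8.1.) There is an isomorphism $F^\ell\cong\bar F^\ell$ fixing the generators. The normally ordered product
\[
\prod_{a<b}\theta_{\alpha_a\alpha_b}(z_a-z_b)\,x_{\alpha_1}(z_1)\cdots x_{\alpha_n}(z_n)
\]
does not depend on the order of the pairs $(\alpha_a,z_a)$. Since $\pm z^{-N(\alpha,\beta)}\theta_{\alpha\beta}(z)$ are the series by which the product is deformed, its value on $\vac$ is the power series
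\begin{equation}\label{eq:undeformed}
\pm\prod_{a<b}(z_a-z_b)^{N(\alpha_a,\alpha_b)}\,Y(x_{\alpha_1},z_1)\cdots Y(x_{\alpha_n},z_n)\vac .
\end{equation}
For $\bm,\bn\in\N^I$ we denote this value by $X_{\bm,\bn}(z,w)$ when there are $m_i$ fields $x_i^+$, with variables $z_a$, and $n_i$ fields $x_i^-$, with variables $w_b$.

\smallskip\noindent(Q2) (Lemmas 8.6, 8.7 and Proposition 8.10.) We have $h_i(z)=h_i^+(z)+h_i^-(z)$, where $h_i^+(z)$ is the regular part of $Y(h_i,z)$ and $h_i^-(z)\vac=0$. The commutators among the $h_i^\pm$ are scalars, and they vanish for equal signs. Moreover $[h_i^\pm(z),x_j^\epsilon(w)]=\epsilon\, c_{ij}^\pm(z-w)x_j^\epsilon(w)$, where
\[
c^\pm_{ij}(z)=\mp\frac{f(2b_{ij}\hbar\partial_z)}{f(2\hbar\partial_z)}\,\frac{f'}{f}(z\mp r\ell\hbar),
\]
expanded in nonnegative powers of $z$ for $c^+_{ij}(z-w)$ and of $w$ for $c^-_{ij}(z-w)$. Put
\[
e_i^\pm(w)=\exp\Big(-\frac{f(2\hbar\partial_w)}{\partial_w}h_i^\pm(w-r\ell\hbar)\Big).
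\]
Then $E_i(w)=e_i^+(w)e_i^-(w)$ is the field of an element $E_\ell(h_i)$, and
\begin{align}
e_i^-(w)x_j^\epsilon(z)&=g_{ij}(w-z)^{-\epsilon}x_j^\epsilon(z)e_i^-(w),\label{eq:e1}\\
x_j^\epsilon(z)e_i^+(w)&=g_{ij}(w-\kappa-z)^{-\epsilon}e_i^+(w)x_j^\epsilon(z),\label{eq:e2}\\
[h_i^\pm(z),E_j(w)]&=\big(c_{ij}^\pm(z-w+\kappa)-c_{ij}^\pm(z-w)\big)E_j(w).\label{eq:e3}
\end{align}

\smallskip\noindent(Q3) (Definitions 6.7, 6.8 and Proposition 6.14.) The algebra $V_\hbar^\ell$ is the quotient of $F_\hbar^\ell$ by the smallest closed $\hbar$-saturated ideal containing the Serre elements and the coefficients of
\[
A_i(z)=\operatorname{Sing}_z x_i^+(z)x_i^--\frac1{f(2r_i\hbar)}\Big(\frac{\vac}{z}-\frac{E_\ell(h_i)}{z+\kappa}\Big).
\]
For $L_\hbar^\ell$ one adds the elements $(x_i^\pm)_{-1}^{k_i}x_i^\pm$. Modulo $\hbar$ these are the classical relations, so there are natural surjections $V^\ell\to\bar V^\ell$ and $L^\ell\to\bar L^\ell$. (We follow Proposition 6.14 for the sign of the $z^{-2}$ term; the opposite sign in Definition 6.7 is a misprint.)

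\smallskip\noindent(Q4) (Proposition 6.12.) Up to an invertible scalar, the field of a Serre element is a normally ordered product evaluated on a wheel. Likewise the field of $(x_i^\pm)_{-1}^{k_i}x_i^\pm$ is a normally ordered product evaluated on a string of length $k_i+1$.

\begin{thm}[{\cite[Theorem 8.1]{K2}}]
For $X=F,V,L$ there are coassociative homomorphisms $\Delta:X_\hbar^{\ell+\ell'}\to X_\hbar^\ell\wot X_\hbar^{\ell'}$ of $\hbar$-adic quantum vertex algebras, with values in twisted tensor products. Modulo $\hbar$ the twist is trivial, and $\bar\Delta(u)=u\ot\vac+\vac\ot u$ for $u=h_i,x_i^\pm$.
\end{thm}

Let $\cA$ be the polynomial algebra on the coefficients of the $h_i^+(z)$. The next lemma uses Roitman's lattice realization of free vertex algebras \cite{Ro}.

\begin{lem}\label{lem:basis}
The coefficients of the series $X_{\bm,\bn}$, one for each orbit of monomials under the symmetry, form a basis of $F^\ell$ over $\cA$.
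\end{lem}

\begin{proof}
They span, by the commutation relations of the $h_i$. Consider a vector space with basis $\{h_i,\varepsilon_\alpha\}$ and the symmetric form $(h_i,h_j)=b_{ij}r\ell$, $(h_i,\varepsilon_{(j,\pm)})=\pm b_{ij}$, $(\varepsilon_\alpha,\varepsilon_\beta)=-N(\alpha,\beta)$. The $\varepsilon_\alpha$ span an even lattice. The lattice construction, which does not require nondegeneracy, gives a vertex algebra to which $F^\ell$ maps by $x_\alpha\mapsto e^{\varepsilon_\alpha}$. The image of \eqref{eq:undeformed} is $\pm\prod_aS_{\alpha_a}(z_a)\,e^{\sum\varepsilon_{\alpha_a}}$, where $S_\alpha(z)=\exp\sum_{n>0}\varepsilon_\alpha(-n)z^n/n$. The nonconstant coefficients of the $S_\alpha$ are algebraically independent over $\cA$. This gives linear independence.
\end{proof}

\section{Wheel conditions}\label{sec:wheel}

Fix $\bn\in\N^I$ and take $n=|\bn|$ variables, $n_i$ of them of colour $i$. Let $\Lambda=\Lambda_\bn$ be the ring of symmetric polynomials in them over $\C[\hbar]$, graded by total degree including $\hbar$. Let $J=J_\bn\subset\Lambda$ be the ideal of polynomials vanishing on all wheels, and let $\bar J$ be its image in $\bar\Lambda$. Let $J^0\subset\bar\Lambda$ be the ideal of polynomials vanishing on all classical wheels. These ideals are graded, and $\bar J\subset J^0$.

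\begin{thm}\label{thm:wheel}
The equality $\bar J_\bn=J^0_\bn$ holds for all $\bn$ if and only if {\rm(D)} holds.
\end{thm}

Let $\lambda=(\lambda^i)_{i\in I}$, where $\lambda^i$ is a partition of $n_i$. A part $\sigma$ of $\lambda$ has a colour and a size $|\sigma|$, and $\#\lambda$ denotes the number of parts. Substituting a string of length $|\sigma|$ and centre $y_\sigma$ for each part gives a finite ring map $\spe_\lambda:\Lambda\to R_\lambda$. Here $R_\lambda$ consists of the polynomials in $\hbar$ and the $y_\sigma$ that are symmetric in parts of equal colour and size.

Choose a total order $\prec$ which extends the colourwise dominance order and satisfies $\mu\prec\lambda$ whenever $\#\mu>\#\lambda$. Put $\Gamma_\lambda=\bigcap_{\mu\succ\lambda}\ker\spe_\mu$. These ideals form an increasing filtration of $\Lambda$ with quotients $\spe_\lambda\Gamma_\lambda$. Define
\[
\rho_\lambda=\prod_{i}\ \prod_{\{\sigma,\tau\}\text{ of colour }i}\ \prod_{s=1}^{\min(|\sigma|,|\tau|)}
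\Big((y_\sigma-y_\tau)^2-\big(\big||\sigma|-|\tau|\big|+2s\big)^2r_i^2\hbar^2\Big),
\]
where the middle product is over pairs of distinct parts.

For parts $\sigma,\tau$ of colours $i<j$ we write $k=|\sigma|$, $l=|\tau|$, $p=-a_{ij}$, $q=-a_{ji}$, and
\begin{gather*}
\gamma_{st}=y_\sigma-y_\tau+\big((k-1-2s)r_i+(l-1-2t)r_j+b_{ij}\big)\hbar\qquad(s,t\ge0),\\
\phi'_{\sigma\tau}=\prod_{s<k-p,\ t<l}\gamma_{st},\qquad \phi''_{\sigma\tau}=\prod_{s<k,\ t<l-q}\gamma_{st}.
\end{gather*}
Let $\phi_{\sigma\tau}$ be the least common multiple of $\phi'_{\sigma\tau}$ and $\phi''_{\sigma\tau}$, and let $d_{\sigma\tau}$ be the larger of their degrees. Put $\phi_\lambda=\prod\phi_{\sigma\tau}$.

\begin{lem}\label{lem:upper}
{\rm(1)} We have $\spe_\lambda\Gamma_\lambda=\rho_\lambda R_\lambda$. If $g\in\bar\Lambda$ and $\bsp_\mu g=0$ for all $\mu\succ\lambda$, then $\bsp_\lambda g\in\bar\rho_\lambda\bar R_\lambda$.

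{\rm(2)} We have $\spe_\lambda J\subset\phi_\lambda R_\lambda$ and $\bsp_\lambda J^0\subset\prod(y_\sigma-y_\tau)^{d_{\sigma\tau}}\bar R_\lambda$.
\end{lem}

\begin{proof}
(1) The linear factors of $\rho_\lambda$ are distinct. Where one of them vanishes, two strings of lengths $k\ge l$ can be regrouped into strings of lengths $k+s$ and $l-s$. Hence $\spe_\lambda\Gamma_\lambda\subset\rho_\lambda R_\lambda$. Equality follows by comparing Hilbert series. For one colour the required identity is
\[
\sum_{\lambda\vdash n}\frac{t^{\deg\rho_\lambda}}{\prod_k(t)_{m_k(\lambda)}}=\frac1{(t)_n},\qquad (t)_m=\prod_{s=1}^m(1-t^s),
\]
where $m_k(\lambda)$ is the multiplicity of $k$. This is the count of nilpotent matrices over a field with $t^{-1}$ elements \cite{FH}, sorted by Jordan type. For several colours take the product.

For the second assertion, lift $g$ to $G\in\Gamma_\mu$ with $\mu$ minimal. If $\mu\succ\lambda$, then $\spe_\mu G\in\hbar\rho_\mu R_\mu$, and subtracting an element of $\hbar\Gamma_\mu$ lowers $\mu$. So $G\in\Gamma_\lambda$.

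(2) Let $z_1,\dots,z_k$ be the variables of $\sigma$, and let $w$ be a variable of $\tau$. After the string $\sigma$ alone is substituted, an element of $J$ vanishes when $w$ is the centre of a substring of length $p+1$. Doing this for each $w$ and then substituting the other strings gives the factor $\phi'_{\sigma\tau}$. The factor $\phi''_{\sigma\tau}$ is obtained in the same way.

Now expand $g\in J^0$ in $z_1-w,\dots,z_k-w$. It vanishes when any $p+1$ of these differences do, so each monomial involves at least $k-p$ of them. Thus setting all $z_s=y_\sigma$ gives a multiple of $(y_\sigma-w)^{k-p}$ for each $w$, provided $k\geq p$. The same argument applies with $\sigma$ and $\tau$ exchanged.
\end{proof}

For a lower bound, choose for each $i<j$ a polynomial $P=P_{ij}(u,v)$ which is homogeneous of degree $-b_{ij}$ for $\deg u=r_i$, $\deg v=r_j$, and in which both $u^p$ and $v^q$ occur. For parts $\sigma,\tau$ as above put $B=\C[u,v]/(u^k,v^l)$. Let $\phi^P_{\sigma\tau}$ be the product of the $\gamma_{st}$ over a monomial basis $\{u^sv^t\}$ of $B/\ker P$, where $P$ acts by multiplication. It depends only on the Hilbert series of $B/PB$. The same recipe applied to $u^p$ and $v^q$ gives $\phi'_{\sigma\tau}$ and $\phi''_{\sigma\tau}$. Put $\phi^P_\lambda=\prod\phi^P_{\sigma\tau}$.

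\begin{lem}\label{lem:geom}
We have $\hbar^n\rho_\lambda\phi_\lambda^PR_\lambda\subset\spe_\lambda(J\cap\Gamma_\lambda)$. In particular $\phi_{\sigma\tau}$ divides $\phi^P_{\sigma\tau}$.
\end{lem}

\begin{proof}
We use equivariant Chow groups with complex coefficients \cite{EG}. The group $G=\prod_iGL_{n_i}\times\C^\times$ acts on
\[
M=\bigoplus_i\operatorname{End}(\C^{n_i})\oplus\bigoplus_{i<j}\operatorname{Hom}(\C^{n_j},\C^{n_i})\ni(\omega_i,x_{ij}),
\]
where $\C^\times$ scales $\omega_i$ with weight $2r_i$ and $x_{ij}$ with weight $b_{ij}$. Then $A_G^*(M)=\Lambda$. If a subtorus $S$ of the diagonal torus fixes $m\in M$, then restriction to $A_S^*(m)$ is restriction of polynomials to $\operatorname{Lie}S$. It kills every class supported on a closed invariant subset that misses $m$.

Let $Z\subset M$ be the locus where each $\omega_i$ is nilpotent of Jordan type $\lambda^i$ and $P_{ij}(u,v)x_{ij}=0$. Here $u$ is left multiplication by $\omega_i$ and $v$ is right multiplication by $\omega_j$. This is a vector bundle over the $G$-orbit of a Jordan form $\omega_\lambda$. The stabilizer of $\omega_\lambda$ has Levi factor $\prod_{i,k}GL_{m_k(\lambda^i)}\times\C^\times$, so $A_G^*(Z)=R_\lambda$. Given $g\in R_\lambda$, extend it to a class on the closure $\overline Z$ and push it forward to $\tilde g\in\Lambda$.

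Consider a wheel with string of colour $i$ and centre of colour $j$, where $i<j$. Its torus fixes the following point. The map $\omega_i$ is one Jordan block along the string, $x_{ij}$ sends the line of the centre to the top of that block, and all other entries vanish. There $P_{ij}(u,v)x_{ij}$ is a nonzero multiple of $\omega_i^px_{ij}\neq0$, so the point is not in $\overline Z$. For a wheel of the opposite type use $x_{ij}\omega_j^q\ne0$. Hence $\tilde g\in J$.

The map $\spe_\mu$ is restriction to a torus fixing $(\omega_\mu,0)$. This point is not in $\overline Z$ for $\mu\succ\lambda$, so $\tilde g\in\Gamma_\lambda$. By the self-intersection formula, $\spe_\lambda\tilde g$ is $g$ times the product of the weights of the normal space to $Z$ at $(\omega_\lambda,0)$.

The normal space is the sum of the cokernels of the maps $\operatorname{ad}\omega_i$ and of the spaces $B/\ker P$. An ordered pair of blocks of colour $i$ and sizes $k,l$ contributes the weights $y_\sigma-y_\tau+(|k-l|+2s)r_i\hbar$ for $1\le s\le\min(k,l)$. These multiply to a nonzero multiple of $\hbar^n\rho_\lambda$, the power of $\hbar$ coming from $\sigma=\tau$. In $B$ the monomial $u^sv^t$ has weight $\gamma_{st}$, so the remaining weights multiply to $\phi_\lambda^P$. The last assertion follows from Lemma \ref{lem:upper}(2).
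\end{proof}

Let $\fq$ be a prime ideal of $\C[\hbar,y]$. Call two parts \emph{related} if $y_\sigma-y_\tau\in\Z\hbar+\fq$. Call two distinct parts of colour $i$ \emph{linked} if the entries of their strings differ by elements of $2r_i\Z\hbar+\fq$. Linked parts are related.

\begin{lem}\label{lem:adapt}
Assume {\rm(D)}.

{\rm(1)} The polynomial $\phi_{\sigma\tau}$ equals $\phi'_{\sigma\tau}$ or $\phi''_{\sigma\tau}$. In particular it has degree $d_{\sigma\tau}$.

{\rm(2)} Suppose $\hbar\notin\fq$. Let $\tau,\tau'$ be equal or linked parts, and let $\sigma$ be a part of another colour. Then $P$ can be chosen so that neither $\phi^P_{\sigma\tau}/\phi_{\sigma\tau}$ nor $\phi^P_{\sigma\tau'}/\phi_{\sigma\tau'}$ lies in $\fq$.
\end{lem}

\begin{proof}
The case $p=q=0$ is clear. The formulas treat $u$ and $v$ alike, so we may assume that the two colours $i,j$ satisfy $p=mq$, that is, $r_j=mr_i$. Put $U=u^m$. For $\nu\le q$ let $P_\nu=U^q-v^q$. For $\nu>q$ let $P_\nu$ be a factor of degree $q$ of $U^\nu-v^\nu$, as a form in $U,v$.

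Consider $B'=\C[U,v]/(U^{\nu'},v^\nu)$. If $\nu\le q$, then $P_\nu B'=U^qB'$. If $\nu>q$, then $B'/P_\nu B'$ is a complete intersection of degrees $q$ and $\min(\nu,\nu')$. It then has the Hilbert series of $B'/U^qB'$ when $\nu'\ge\nu$, and that of $B'/v^qB'$ when $\nu'\le\nu$. The same statements hold with $U$ and $v$ exchanged.

Now $B=\bigoplus_{0\le e<m}u^e\,\C[U,v]/(U^{\nu_e},v^l)$, where the $\nu_e$ differ by at most one. So they are all at least $l$ or all at most $l$. Hence $P=P_l$ gives $\phi^P=\phi'$ or $\phi^P=\phi''$, whatever the value of $k$. With Lemma \ref{lem:geom} this proves (1). It also proves (2) when $\sigma$ has colour $j$.

Let $\sigma$ have colour $i$. Since $\tau,\tau'$ are equal or linked and $\hbar\notin\fq$, the forms $\gamma_{st}$ of the two pairs that lie in $\fq$ all have the same residue $e$ of $s$ modulo $m$. Take $P=P_{\nu_e}$; if there are no such forms, any $P$ will do. For both pairs, the factor of $\phi^P$ coming from the summand $e$ equals the corresponding factor of $\phi'$ or of $\phi''$. The other factors are not in $\fq$.
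\end{proof}

No single $P$ need be optimal for all pairs of parts. The following depth argument shows that it suffices to treat three parts at a time.

\begin{prop}\label{prop:depth}
If {\rm(D)} holds, then $\spe_\lambda(J\cap\Gamma_\lambda)=\rho_\lambda\phi_\lambda R_\lambda$ for all $\lambda$.
\end{prop}

\begin{proof}
We argue by induction along $\prec$. By Lemma \ref{lem:upper}, $\spe_\lambda(J\cap\Gamma_\lambda)=\rho_\lambda\mathfrak a$ for a $\Lambda$-submodule $\mathfrak a\subset\phi_\lambda R_\lambda$. Put $Q=\Gamma_\lambda/(J\cap\Gamma_\lambda)\subset\Lambda/J$. There is an exact sequence of finitely generated $\Lambda$-modules
\begin{equation}\label{eq:ses}
0\to Q'\to Q\to R_\lambda/\mathfrak a\to0.
\end{equation}
By induction, $Q'$ is filtered by the modules $R_\mu/\phi_\mu R_\mu$ with $\mu\prec\lambda$. Each of these is zero or Cohen-Macaulay of pure dimension $\#\mu\ge\#\lambda$.

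Every associated prime of $Q$ has dimension at least $\#\lambda$. Indeed, $\Lambda/J$ embeds in the product of the coordinate rings of the wheels, which are domains finite over $\Lambda$. A wheel is a specialization of the multipartition $\nu$ with one part $1-a_{ij}$ and all other parts $1$, and its coordinate ring has dimension $\#\nu$. If $\#\nu<\#\lambda$, then $\Gamma_\lambda$ vanishes on that wheel.

Suppose that $T=\phi_\lambda R_\lambda/\mathfrak a$ is nonzero, and let $\fp\subset\Lambda$ be a minimal prime of its support. Then $\fp$ is associated to $R_\lambda/\mathfrak a$. By Lemma \ref{lem:geom} there is a prime $\fq$ of $\C[\hbar,y]$ over $\fp$ which contains $\hbar^n\phi^P_\lambda/\phi_\lambda$ for every $P$. Let $c$ be its height, so that $\dim\Lambda/\fp=\#\lambda+1-c$. Since $Q_\fp\neq0$, the point $\fp$ lies on a wheel. Hence two parts of different colours are related.

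We claim that either $c\ge3$, or $c=2$ and no two parts are linked. If the parts fall into $\#\lambda-e$ classes of related parts, then $c\ge e$, and $c\ge e+1$ when $\hbar\in\fq$. We know that $e\ge1$, and $e\ge2$ if there is a linked pair. So if the claim fails, then $\hbar\notin\fq$. Moreover, the related pairs of different colours are then either a single pair, or two pairs $\{\sigma,\tau\}$, $\{\sigma,\tau'\}$ with $\tau,\tau'$ linked. Lemma \ref{lem:adapt}(2) gives $P$ with $\hbar^n\phi_\lambda^P/\phi_\lambda\notin\fq$, a contradiction. The claim follows.

If no two parts are linked, then every way of grouping the coordinates of the point $\fp$ into strings refines $\lambda$. In that case any $\mu\prec\lambda$ with $(R_\mu)_\fp\ne0$ has $\#\mu>\#\lambda$. So in both cases of the claim, each nonzero $(R_\mu/\phi_\mu R_\mu)_\fp$ has depth
\[
\#\mu-\#\lambda-1+c\ge2.
\]
Hence $\operatorname{Ext}^1(k(\fp),Q'_\fp)=0$. Also $\operatorname{Hom}(k(\fp),Q_\fp)=0$, because $\dim\Lambda/\fp<\#\lambda$. By \eqref{eq:ses}, $\fp$ is not associated to $R_\lambda/\mathfrak a$. This contradiction shows that $T=0$.
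\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wheel}]
Assume (D). For $0\ne g\in J^0$, let $\lambda$ be maximal with $\bsp_\lambda g\ne0$. Lemmas \ref{lem:upper} and \ref{lem:adapt}(1) give $\bsp_\lambda g\in\bar\rho_\lambda\bar\phi_\lambda\bar R_\lambda$. By Proposition \ref{prop:depth}, subtracting the reduction of an element of $J\cap\Gamma_\lambda$ lowers $\lambda$ or gives zero. By induction $g\in\bar J$.

Conversely, suppose that neither of $p=-a_{ij}$, $q=-a_{ji}$ divides the other, with $p>q$ say. Take variables $z_0,\dots,z_p$ of colour $i$ and $w_0,\dots,w_q$ of colour $j$. Let $\lambda$ have just two parts $\sigma,\tau$, of sizes $p+1$ and $q+1$. Then $\phi'=\prod_{t\le q}\gamma_{0t}$ and $\phi''=\prod_{s\le p}\gamma_{s0}$ have $\gcd(p,q)+1$ common factors. By Lemma \ref{lem:upper}(2), every element of $\bsp_\lambda\bar J$ is divisible by $(y_\sigma-y_\tau)^{p+q+1-\gcd(p,q)}$. The exponent exceeds $p+1$. On the other hand, let
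\[
g=\sum_\pi\prod_{s=0}^p(z_s-w_{\pi(s)}),
\]
where $\pi$ runs over the surjections $\{0,\dots,p\}\to\{0,\dots,q\}$. Then $g\in J^0$, and $\bsp_\lambda g$ is a nonzero multiple of $(y_\sigma-y_\tau)^{p+1}$. So $g\notin\bar J$.
\end{proof}

\section{Construction of correlation functions}\label{sec:corr}

Fix an algebra homomorphism $\chi:\cA\to\C[[\hbar]]$, and put $\chi_i(w)=\chi(e_i^+(w))$. These series lie in $1+\hbar\C[[w,\hbar]]$, and every tuple of such series arises from some $\chi$. For the variables of $X_{\bm,\bn}$ put
\[
\cO=\C[[z,w,\hbar]],\qquad \Pi=\prod(z_a-w_b)(z_a-w_b+\kappa),
\]
where the product is over the pairs of equal colour. A \emph{family} is a collection of symmetric elements $\Phi_{\bm,\bn}\in\Pi^{-1}\cO$. By Lemma \ref{lem:basis} it defines a functional $\varphi:F_\hbar^\ell\to\C[[\hbar]]$ through
\[
\varphi(aX_{\bm,\bn})=\chi(a)\,\Pi\,\Phi_{\bm,\bn}\qquad(a\in\cA).
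\]
For $z_a,w_b$ of the same colour $i$, let $\Phi^{ab}$ be the member of the family in the remaining variables, and put
\[
\Psi_{ab}=\frac{\Phi^{ab}}{f(2r_i\hbar)}\Bigg(
\frac{\prod\limits_{c\ne a}\zeta(z_c,z_a)\prod\limits_{d\ne b}\zeta(w_b,w_d)}{z_a-w_b}
-\chi_i(w_b)\frac{\prod\limits_{c\ne a}\zeta(z_a,z_c)\prod\limits_{d\ne b}\zeta(w_d,w_b)}{z_a-w_b+\kappa}\Bigg).
\]
The bracket vanishes at $\hbar=0$, so $\Psi_{ab}$ has no pole along $\hbar=0$.

\begin{de}
A family is \emph{admissible} if its members vanish on all wheels in the $z$'s and all wheels in the $w$'s, and satisfy
\begin{itemize}
\item[(R)] $\Phi_{\bm,\bn}-\Psi_{ab}$ has no pole along $z_a=w_b$ or $z_a=w_b-\kappa$, for each pair $z_a,w_b$ of equal colour.
\end{itemize}
It is \emph{weakly admissible} if (R) holds and the reductions of its members vanish on these classical wheels.
\end{de}

\begin{lem}\label{lem:link}
If the family is admissible, then $\varphi$ factors through $V_\hbar^\ell$. If in addition $\ell\in\Z_+$ and the family vanishes on all strings of colour $i$ and length $k_i+1$, for every $i$, then $\varphi$ factors through $L_\hbar^\ell$. If the family is weakly admissible, then $\bar\varphi$ factors through $V^\ell$.
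\end{lem}

\begin{proof}
Consider the $v\in F_\hbar^\ell$ such that $\varphi$ kills every word in the generating fields, applied to $\vac$, in which the field of $v$ has been inserted. By weak associativity these $v$ form an ideal. It is closed, saturated and contained in $\ker\varphi$. We show that it contains the elements listed in (Q3).

First insert one of the fields in (Q4). Move each $h^+$ to the left, where it acts through $\chi$, and each $h^-$ to the right, where it kills $\vac$. This reduces us to words in the $x_j^\pm$. The value of such a word is a multiple of some $\Pi\Phi_{\bm,\bn}$ evaluated on a wheel or on a string of length $k_i+1$. So it vanishes.

For $A_i$, put $\pi=(z-w)(z-w+\kappa)$ and
\[
\Xi(z,w)=\pi\,x_i^+(z)x_i^-(w)-\frac{(z-w+\kappa)-(z-w)E_i(w)}{f(2r_i\hbar)}.
\]
The field of $A_i(z_0)$ is the singular part in $z_0$ of $\Xi(w+z_0,w)/(z_0(z_0+\kappa))$. So it suffices to show that the value of each word containing $\Xi$ is divisible by $\pi$. By \eqref{eq:e3},
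\[
[h_j^\pm(t),\Xi]\equiv\big(c_{ji}^\pm(t-z)-c_{ji}^\pm(t-w)\big)\Xi\pmod\pi .
\]
Thus we may again assume that the other fields are $x_{\beta_c}(t_c)$, with $\beta_c=(j_c,\epsilon_c)$.

Suppose that they all stand to the right of $\Xi$. Up to a common invertible factor, the fields $\pi x_i^+(z)x_i^-(w)$, $1$ and $E_i(w)$ give, by (Q1) and \eqref{eq:e1},
\[
\frac{\varphi(X(z,w,t))}{\prod_c\theta_{(i,+),\beta_c}(z-t_c)\theta_{(i,-),\beta_c}(w-t_c)},\quad
\varphi(X(t)),\quad
\chi_i(w)\prod_cg_{ij_c}(w-t_c)^{-\epsilon_c}\varphi(X(t)).
\]
Insert the values of the $\theta$'s. Their polynomial factors cancel the matching factors of $\Pi$. Using $g_{ij}(x)\zeta_{ij}(x)=\zeta_{ji}(-x)$, divisibility by $\pi$ becomes exactly (R) for the pair $(z,w)$.

By \eqref{eq:theta} and \eqref{eq:e2}, moving $x_{\beta_c}(t_c)$ to the left of $\Xi$ multiplies the three expressions by $G(z)$, $1$ and $G(w-\kappa)$, where $G(z)=(g_{ij_c}(w-t_c)/g_{ij_c}(z-t_c))^{\epsilon_c}$. As $G(w)=1$, divisibility is preserved. This proves the first two assertions. The same argument modulo $\hbar$ proves the third.
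\end{proof}

\begin{prop}\label{prop:extend}
Let $g\in J_\bm$ and $g'\in J_\bn$. There is an admissible family with $\Phi_{\bm,\bn}=g(z)g'(w)$ whose other members with at most $|\bm|+|\bn|$ variables vanish. For $g\in J^0_\bm$ and $g'\in J_\bn^0$ there is a weakly admissible family with the same properties.
\end{prop}

\begin{proof}
The prescribed members satisfy the required conditions. We construct each further member $\Phi$ by induction on the number of variables.

\emph{Step 1: condition {\rm(R)}.} This condition prescribes an element of the total ring of fractions of $\cO/\Pi\cO$, which is to be the class of $\Pi\Phi$. The ring $\cO/\Pi\cO$ is Cohen-Macaulay, so it satisfies Serre's condition $(S_2)$. It is therefore enough to solve (R) in $\Pi^{-1}\cO_\fp$ for each prime $\fp\ni\Pi$ of height two.

The sum $\sum_a\Psi_{ab}$ is symmetric in the $z$'s, so its simple poles along $z_a=z_c$ cancel. Its remaining poles lie along factors of $\Pi$ and along $w_b=w_d$. If all factors of $\Pi$ in $\fp$ involve the same $w_b$, this sum is a solution at $\fp$. If they all involve the same $z_a$, use $\sum_b\Psi_{ab}$.

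Otherwise $\fp$ is generated by two factors $\pi_1,\pi_2$ of $\Pi$ which belong to disjoint pairs $(z_a,w_b)$ and $(z_c,w_d)$. Then (R) prescribes the restrictions of $\pi_1\pi_2\Phi$ to two transversal divisors. These glue if the two iterated residues agree. Compute the iterated residues using (R) for $\Phi^{ab}$ and $\Phi^{cd}$, term by term in the brackets defining $\Psi$. They can differ only in the factor joining the two pairs, which is
\[
\zeta(z_c,z_a)\zeta(w_b,w_d)\quad\text{or}\quad\zeta(z_a,z_c)\zeta(w_d,w_b).
\]
If one pair uses the first term and the other the second, both orders give the same factor. If they use the same term, then $z_a-z_c=w_b-w_d$ and the two factors are equal. This covers $\kappa=0$ as well, where the terms are added. Hence (R) has a solution $\Phi$, and averaging makes it symmetric.

\emph{Step 2: the restriction of $\Phi$ to a wheel has no poles.} Take a wheel in the $z$'s and fix $b$. The poles of $\Phi-\sum_a\Psi_{ab}$ lie only along $w_b=w_d$ and along factors of $\Pi$ not involving $w_b$. If $z_a$ belongs to the wheel, then $\Psi_{ab}$ vanishes on it, because $z_a$ has a predecessor and a successor in the cycle. If not, then $\Psi_{ab}$ vanishes on the wheel because $\Phi^{ab}$ does. In the weakly admissible case this last vanishing holds modulo $\hbar$.

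So the restriction of $\Phi$ has no pole joining $w_b$ to a $z$-variable, for any $b$. It is therefore a power series. In the weak case the same holds for the restriction of $\bar\Phi$ to a classical wheel. Wheels in the $w$'s are treated alike.

\emph{Step 3: the wheel conditions.} Define $\Reg_w:\Pi^{-1}\cO\to\cO$ by expanding in nonnegative powers of $z$ and $\hbar$ and discarding the terms with a negative power of some $w_b$. It fixes $\cO$ and commutes with restriction to wheels in the $z$'s. By Step 2, $\Phi_1=\Phi-\Reg_w\Phi$ vanishes on these wheels. Define $\Reg_z$ in the same way. Then $H=\Reg_z\Phi_1\in\cO$ agrees with $\Phi_1$ on wheels in the $w$'s.

The graded $\C[\hbar]$-module $\Lambda/J$ is torsion-free, hence free. So there is a graded $\C[\hbar]$-linear projection $\mathrm{pr}:\Lambda\to J$. Apply it in the $z$-variables. The restriction of $H$ to a wheel in the $w$'s vanishes on wheels in the $z$'s, so it is fixed by $\mathrm{pr}$. Thus $\Phi_1-\mathrm{pr}H$ vanishes on wheels of both kinds. It differs from $\Phi$ by a power series, so it still satisfies (R).

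In the weak case carry out this step at $\hbar=0$, with a projection onto $J^0$, and subtract the resulting power series from $\Phi$.
\end{proof}

For $L_\hbar^\ell$ we use an explicit family. Let $\ell\in\Z_+$, and assume that
\begin{equation}\label{eq:blocks}
b_{ij}\text{ divides }r\ell\text{ whenever }i\ne j\text{ and }a_{ij}\neq0.
\end{equation}
A \emph{label} of colour $i$ is an integer $1\le s\le k_i$, viewed as the interval $[(s-1)r_i,sr_i]$. For colours $i\ne j$ with $a_{ij}\ne0$, cut $[0,r\ell]$ into \emph{blocks} of length $-b_{ij}$. For $i=j$ the blocks are the labels. Two labels are \emph{close} if they lie in one block for their colours; otherwise one is higher than the other. If $a_{ij}=0$, the labels are never close, and their order will not matter because $\zeta(x,y)=\zeta(y,x)$.

Choose units $\psi_{i,s}\in\C[[z]]$. Define $\psi'_{i,1}=\psi_{i,1}^{-1}$, and determine the other $\psi'_{i,s}$ and the $\chi_i$ by
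\begin{align}
\psi_{i,s+1}(w-2sr_i\hbar)\psi'_{i,s+1}(w)&=\psi_{i,s}(w-2sr_i\hbar)\psi'_{i,s}(w),\label{eq:psi}\\
\chi_i(w)&=\psi_{i,k_i}(w-\kappa)\psi'_{i,k_i}(w).\notag
\end{align}
Then $\chi_i\equiv1$ modulo $\hbar$. Let $\Phi_{\bm,\bn}$ be the sum, over all labelings of the variables, of the product of the following weights.
\begin{itemize}
\item A variable $z_a$ or $w_b$ of colour $i$ and label $s$ has weight $\psi_{i,s}(z_a)$ or $\psi'_{i,s}(w_b)$.
\item A pair $\{x,y\}$ of $z$'s, or of $w$'s, which is not close has weight $\zeta(x,y)$. Here $x$ is the higher variable for $z$'s and the lower one for $w$'s. A close pair has weight $1$ if the colours differ, and $f(x-y-2r_i\hbar)f(x-y+2r_i\hbar)$ if both colours are $i$.
\item A pair $(z_a,w_b)$ of colours $i,j$ has weight $1$ unless it is close. If it lies in the block $[\eta_0,\eta_1]$, put $u=z_a-w_b$. The weight is then $\zeta_{ij}(u+2\eta_0\hbar)$ for $i\neq j$, and $1/\big(f(u+2\eta_0\hbar)f(u+2\eta_1\hbar)\big)$ for $i=j$.
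\end{itemize}

\begin{prop}\label{prop:free}
Under \eqref{eq:blocks}, this family defines a functional on $L_\hbar^\ell$ with $\varphi(\vac)=1$. In particular $L_\hbar^\ell\neq0$.
\end{prop}

\begin{proof}
The simple poles along $z_a=z_c$ and $w_b=w_d$ cancel by symmetry. The other poles are simple and lie along $z_a=w_b-2\eta\hbar$. They come from labelings in which $z_a,w_b$ have the same colour $i$ and the same label, and $\eta$ is an endpoint of that label. The weight of the pair has residue $1/f(2r_i\hbar)$ at the lower endpoint and $-1/f(2r_i\hbar)$ at the upper one.

On such a divisor, multiply the weights joining $z_a$ and $w_b$ to a third variable of colour $j$. The product depends only on the position of the block $[\eta_0,\eta_1]$ of that variable:
\[
\begin{array}{c|ccc}
&\eta\le\eta_0&\eta_0<\eta<\eta_1&\eta_1\le\eta\\ \hline
z_c&\zeta(z_c,z_a)&\zeta_{ji}(z_c-z_a-2(\eta-\eta_0)\hbar)&\zeta(z_a,z_c)\\
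w_d&\zeta(w_b,w_d)&\zeta_{ij}(w_b-w_d-2(\eta-\eta_0)\hbar)&\zeta(w_d,w_b)
\end{array}
\]
This is read off from the weights, using $\zeta_{ij}(x+2b_{ij}\hbar)=\zeta_{ji}(-x)$ for $i\ne j$. For $0<\eta<r\ell$, the two labels with endpoint $\eta$ therefore give opposite residues, by \eqref{eq:psi}. For $\eta=0$ and $\eta=r\ell$ we obtain the residues of $\Psi_{ab}$. So $\Phi_{\bm,\bn}\in\Pi^{-1}\cO$ and (R) holds.

Now specialize the $z$'s so that $x\to y$. In a nonzero term $x$ is not higher than $y$, and it is strictly lower if the colours agree. So the labels increase strictly along a string, which excludes strings of length $k_i+1$. Going round a wheel with $a_{ij}\neq0$, we find that its $1-a_{ij}$ distinct labels of colour $i$ lie in one block. But a block contains only $-a_{ij}$ of them. If $a_{ij}=0$, the vanishing factor occurs in every term. For the $w$'s reverse the order. Lemma \ref{lem:link} completes the proof.
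\end{proof}

\section{Classical limits and injectivity of coproducts}\label{sec:main}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $A$ be a symmetrizable generalized Cartan matrix.

{\rm(1)} For $X=F,V$ and all $\ell,\ell'\in\C$, the coproduct $\Delta:X_\hbar^{\ell+\ell'}\to X_\hbar^\ell\wot X_\hbar^{\ell'}$ is a split embedding.

{\rm(2)} For each $\ell\in\C$, the natural map $V^\ell\to V_\hbar^\ell/\hbar V_\hbar^\ell$ is an isomorphism if and only if {\rm(D)} holds.

{\rm(3)} If {\rm(C)} holds, then $\Delta:L_\hbar^{\ell+\ell'}\to L_\hbar^\ell\wot L_\hbar^{\ell'}$ is a split embedding for all $\ell,\ell'\in\Z_+$. If {\rm(D)} holds as well, then $L^\ell\to L_\hbar^\ell/\hbar L_\hbar^\ell$ is an isomorphism for all $\ell\in\Z_+$.

{\rm(4)} If $-b_{ij}>r$ for some $i\neq j$, then $\Delta:L_\hbar^{\ell+1}\to L_\hbar^\ell\wot L_\hbar^1$ is not injective for some $\ell\in\Z_+$. This applies whenever $A$ is symmetric or of rank two and {\rm(C)} fails.
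\end{thm}

The proof rests on three propositions. For a quotient $U$ of $F^\ell\cong\bar F^\ell$, let $U_d$ be the span of the products of at most $d$ modes of generators applied to $\vac$. Let $\gr U$ be the associated graded space. A superscript $\vee$ denotes the graded dual. Its elements can be applied to vector-valued symmetric power series.

\begin{prop}\label{prop:pbw}
Let $\ell\in\C$, and let $(U,K_\bn)$ be $(\bar V^\ell,\bar J_\bn)$ or $(V^\ell,J^0_\bn)$. There is an isomorphism
\[
\cA\ot\bigoplus_{\bm,\bn}K_\bm^\vee\ot K_\bn^\vee\to\gr U,\qquad
a\ot\xi\ot\eta\mapsto a\,(\xi\ot\eta)\big(\bar X_{\bm,\bn}/\bar\Pi\big).
\]
Here $\cA$ acts on $\gr U$ through the negative modes of the $h_i$.
\end{prop}

For a vertex algebra $U$ receiving a homomorphism from $F^\ell$, let $W(U)$ be the subalgebra generated by the images of the $x_i^+$. It is spanned by the coefficients of the series $\bar X_{\bn,0}$. Put
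\[
\cS_\bn(U)=\{\psi(\bar X_{\bn,0})\mid\psi\in U^*\}.
\]
This space of power series is the annihilator of the linear relations among the coefficients of $\bar X_{\bn,0}$ in $U$. In particular it is closed. All our algebras and maps are graded by the root lattice. Hence a map $U\to U'$ compatible with the generators is injective on $W(U)$ if $\cS_\bn(U)=\cS_\bn(U')$ for all $\bn$.

\begin{prop}\label{prop:ideal}
Let $\ell\in\Z_+$ and let $U$ be a quotient of $L^\ell$. Every nonzero ideal of $U$ has nonzero intersection with $W(U)$.
\end{prop}

\begin{prop}\label{prop:principal}
Assume {\rm(C)} and let $\ell\in\Z_+$. Let $\bar J_\bn^\ell$ consist of the elements of $\bar J_\bn$ that vanish on the classical strings of colour $i$ and length $k_i+1$, for every $i$. Then $\cS_\bn(\bar L^\ell)$ is the completion of $\bar J^\ell_\bn$. If $\ell=\ell'+\ell''$ with $\ell',\ell''\in\Z_+$, it also equals $\cS_\bn(\bar L^{\ell'}\ot\bar L^{\ell''})$, formed by means of $\bar\Delta$.
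\end{prop}

We first deduce the theorem from these propositions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Proposition \ref{prop:pbw} and Lemma \ref{lem:basis}, the algebra $\bar X^{\ell'}$ is nonzero. Choose a functional $\varepsilon$ on it with $\varepsilon(\vac)=1$. The map $(1\ot\varepsilon)\bar\Delta:\bar X^{\ell+\ell'}\to\bar X^\ell$ sends a product of $d$ modes applied to $\vac$ to the same product plus shorter ones.

The same two results identify $\gr\bar X^{\ell+\ell'}$ and $\gr\bar X^\ell$ with one space, by expressions in the modes that do not involve the level. Under these identifications $(1\ot\varepsilon)\bar\Delta$ induces the identity. So it is bijective, and $\bar\Delta$ is injective.

(2) The natural map sends $V^\ell_d$ onto $\bar V^\ell_d$. By Proposition \ref{prop:pbw}, its associated graded map is induced by the restrictions $(J^0_\bn)^\vee\to\bar J_\bn^\vee$. Apply Theorem \ref{thm:wheel}.

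(3) By Proposition \ref{prop:principal}, the ideal $\ker\bar\Delta$ meets $W(\bar L^{\ell+\ell'})$ trivially. So it is zero by Proposition \ref{prop:ideal}.

By (Q4) modulo $\hbar$, the elements of $\cS_\bn(L^\ell)$ vanish on classical wheels and on classical strings of length $k_i+1$. Under (D), Theorem \ref{thm:wheel} places them in the completion of $\bar J_\bn^\ell$. Thus $\cS_\bn(L^\ell)=\cS_\bn(\bar L^\ell)$, and Proposition \ref{prop:ideal} shows that $L^\ell\to\bar L^\ell$ is injective.

(4) The modes $x_i^+(1)$ and $x_i^-(-1)$ generate a copy of $\mathfrak{sl}_2$ acting integrably on $L^1$. The vector $x_j^+$ is killed by $x_i^+(1)$ and has weight $a_{ij}+r/r_i<0$, so it is zero. Then $(r/r_j)\vac=(x_j^+)_1x_j^-=0$. Hence $L^1=0$, and therefore $L_\hbar^1=0$. By Proposition \ref{prop:free}, some $L_\hbar^{\ell+1}$ is nonzero, and $\Delta$ maps it to zero.

Finally, if $A$ is symmetric or of rank two, then $-b_{ij}=r\gcd(a_{ij},a_{ji})$ for $i\ne j$ with $a_{ij}\neq0$. This gives the last assertion.
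\end{proof}

\subsection{Proof of Proposition \ref{prop:pbw}}

Define a filtered map
\[
\mu:\cA\ot\bigoplus_{\bm,\bn}\bar\Lambda_\bm^\vee\ot\bar\Lambda_\bn^\vee\to\bar F^\ell\to U,\qquad
a\ot\xi\ot\eta\mapsto a\,(\xi\ot\eta)\big(\Reg_z(\bar X_{\bm,\bn}/\bar\Pi)\big),
\]
where $a$ acts on $\bar F^\ell$ as in Section \ref{sec:qva}. By (Q2) the operators $h_i^-(z)$ preserve each $\bar F^\ell_d$. So on the associated graded space, $h_i^+(z)$ acts as $h_i(z)$.

On $\gr U$ the fields $h_i(z)$ commute with all generating fields, and the $x_i^+(z)$ commute with the $x_j^-(w)$. Hence $\bar X_{\bm,\bn}/\bar\Pi$ is a power series there, and $\gr\mu$ is surjective.

Let $\psi\in U^*$. The homogeneous components of $\psi(\bar X_{\bm,0})$ lie in $K_\bm$. For $U=V^\ell$ this is (Q4) modulo $\hbar$. For $U=\bar V^\ell$, lift $\psi$ to $V_\hbar^\ell\to\C[[\hbar]]$ and apply (Q4). Thus $\xi(\bar X_{\bm,0})=0$ in $U$ for $\xi\in K_\bm^\perp$, and likewise for $\bar X_{0,\bn}$. Since the two groups of fields commute on $\gr U$, the map $\gr\mu$ factors through the space in the proposition.

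Choose a complement $C_\bn$ to $K_\bn^\perp$ in $\bar\Lambda_\bn^\vee$. It remains to show that $\mu$ is injective on $\cA\ot\bigoplus C_\bm\ot C_\bn$. Indeed, an injective filtered map whose associated graded map is surjective induces an isomorphism of the graded spaces.

Let $v\neq0$ lie in this space, and take a nonzero component $v_{\bm,\bn}$ with $|\bm|+|\bn|$ maximal. Choose $\chi:\cA\to\C$, $g\in K_\bm$ and $g'\in K_\bn$ such that $(\chi\ot g\ot g')(v_{\bm,\bn})\ne0$. If $U=\bar V^\ell$, lift $g$ and $g'$ to $J_\bm$ and $J_\bn$. Proposition \ref{prop:extend} and Lemma \ref{lem:link} give a functional $\bar\varphi$ on $U$ with
\[
\bar\varphi(\mu(v))=(\chi\ot g\ot g')(v_{\bm,\bn})\neq0.
\]
So $\mu(v)\ne0$.\qed

\subsection{Proof of Proposition \ref{prop:ideal}}

The modes of $x_i^\pm$ and $\alpha_i^\vee=h_i/r_i$ make $U$ a restricted integrable $\widehat{\mathfrak{sl}}_2$-module of level $k_i$. Let $T_i$ be the Weyl translation by the coroot. It is a product of exponentials of locally nilpotent modes, so $T_i^{\pm1}$ preserve every ideal. Put $H_i^\pm(z)=\exp\big(-\sum_{\pm n>0}\alpha_i^\vee(n)z^{-n}/n\big)$. The vertex operator formula of Lepowsky and Primc \cite{LP} (see also \cite{BKP}) states that, for nonzero constants $c_s$,
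\begin{equation}\label{eq:LP}
x_i^+(z)^s=c_sH_i^-(z)\,x_i^-(z)^{k_i-s}H_i^+(z)\,T_i\,z^{\alpha_i^\vee(0)+2(k_i-s)}\qquad(0\le s\le k_i).
\end{equation}

For $j\ne i$, the vectors $(x_i^+)_0^sx_j^+$ span a finite dimensional $\mathfrak{sl}_2$-module killed by the positive modes. So their fields form a loop module. It follows, for every $j$, that $T_ix_j^+(n)T_i^{-1}$ is a nonzero multiple of $x_j^+(n-a_{ij})$. Also $T_i$ commutes with $h_j(n)$ for $n\ne0$, and conjugation by it shifts $h_j(0)$ by a scalar. Conjugating the case $s=k_j$ of \eqref{eq:LP} for the colour $j$ shows that $T_i$ and $T_j$ commute up to a scalar.

The space $W=W(U)$ is stable under all $x_j^+(n)$, and under $h_j(n)$ for $n\ge0$. So \eqref{eq:LP} with $s=k_i$ gives
\begin{equation}\label{eq:TW}
H_i^-(z)T_iW\subset W[[z]],\qquad\text{and in particular}\quad T_iW\subset W.
\end{equation}
Let $\mathcal D$ be the directed union of the spaces $\prod_iT_i^{-n_i}W$, $\bn\in\N^I$. It is stable under the $T_i^{\pm1}$, the $x_j^+(n)$, and the $h_j(n)$ with $n\geq0$. By \eqref{eq:TW} it is stable under the coefficients of $H_i^-(z)$, which generate the algebra of negative modes of $h_i$. By \eqref{eq:LP} with $s=k_i-1$ it is stable under the $x_i^-(n)$. Hence $\mathcal D=U$.

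So a product of the $T_i$ carries any nonzero element of an ideal to a nonzero element of that ideal lying in $W$.\qed

\subsection{Proof of Proposition \ref{prop:principal}}

By (Q4), and lifting functionals as above, $\cS_\bn(\bar L^\ell)$ lies in the completion of $\bar J_\bn^\ell$. It contains $\cS_\bn(\bar L^{\ell'}\ot\bar L^{\ell''})$. Let $\cS$ be either of these two spaces. It suffices to prove that $\bar J_\bn^\ell\subset\cS$.

Under (C), a nonzero $-b_{ij}$ with $i\neq j$ is the least common multiple of $r_i$ and $r_j$, so it divides $r$. Thus \eqref{eq:blocks} holds at every level, and Proposition \ref{prop:free} gives $\bar\Phi_{\bn,0}\in\cS_\bn(\bar L^\ell)$. Moreover
\[
\bar\Delta(\bar X_{\bn,0})=\sum_{z=z'\sqcup z''}\ \prod_{x\in z',\,y\in z''}\bar\zeta(x,y)\ \bar X(z')\ot\bar X(z''),
\]
and a label below the point $r\ell'$ is never close to a label above it. So $\bar\Phi_{\bn,0}$ is also obtained from the tensor product of two such functionals, of levels $\ell'$ and $\ell''$. Hence $\bar\Phi_{\bn,0}\in\cS$ in both cases.

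Rescaling the $\psi_{i,s}$ separates the labelings by \emph{content}, that is, by the number of variables of each colour and label. Products $\prod_a\psi(z_a)$ span a dense subspace of the symmetric power series, and $\cS$ is closed. So we may replace the weights of the single variables by any power series $G$ that is symmetric in the variables of each colour and label. The units $f(x-y)/(x-y)$ can be absorbed in $G$. Consequently $\cS$ contains, for each content and each such polynomial $G$, the polynomial
\[
\Theta_G=\sum_{\text{labelings of this content}}G\ \prod(z_a-z_c)^2\ \prod(z_a-z_c).
\]
The first product is over the pairs of equal colour and label. The second is over the pairs that are not close and in which $z_a$ has smaller colour than $z_c$.

Let $\lambda$ have all parts of colour $i$ at most $k_i$. Choose the content in which the label $s$ of colour $i$ occurs as often as $\lambda^i$ has parts of size at least $s$. A term of $\Theta_G$ survives $\bsp_\mu$ only if the labels within each string are distinct. This forces $\mu\le\lambda$ in the dominance order. For $\mu=\lambda$ it forces each part $\sigma$ to carry the labels $1,\dots,|\sigma|$. Hence $\bsp_\mu\Theta_G=0$ for $\mu\succ\lambda$, and up to a nonzero constant
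\begin{equation}\label{eq:lead}
\bsp_\lambda\Theta_G=G(y)\,\bar\rho_\lambda\prod(y_\sigma-y_\tau)^{|\sigma||\tau|-n_{\sigma\tau}}.
\end{equation}
The product is over pairs of parts of different colours, and $n_{\sigma\tau}$ counts the close pairs of labels $s\le|\sigma|$, $t\le|\tau|$. The specializations $G(y)$ form an algebra containing the power sums over the parts of colour $i$ and size at least $s$. So they exhaust $\bar R_\lambda$.

We claim that $\deg\phi_{\sigma\tau}\ge kl-n_{\sigma\tau}$, in the notation of Section \ref{sec:wheel}. This is clear if $p=0$. Otherwise let $\nu_e$ be the number of $0\le s<k$ congruent to $e$ modulo $p$. Let $\nu'_{e'}$ be the number of $0\le t<l$ congruent to $e'$ modulo $q$. Counting block by block gives
\[
n_{\sigma\tau}=\sum_{e,e'}\min(\nu_e,\nu'_{e'}).
\]
Since $p$ and $q$ are coprime, the forms $\gamma_{st}$ in different classes $(e,e')$ are distinct. A nonempty class contributes $(\nu_e-1)\nu'_{e'}$ factors to $\phi'_{\sigma\tau}$ and $\nu_e(\nu'_{e'}-1)$ factors to $\phi''_{\sigma\tau}$. The larger of these numbers is $\nu_e\nu'_{e'}-\min(\nu_e,\nu'_{e'})$. Summing over the classes proves the claim.

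Finally let $0\ne g\in\bar J^\ell_\bn$, and let $\lambda$ be maximal with $\bsp_\lambda g\neq0$. Its parts of colour $i$ are at most $k_i$. Lemma \ref{lem:upper} gives $\bsp_\lambda g\in\bar\rho_\lambda\bar\phi_\lambda\bar R_\lambda$. By the claim and \eqref{eq:lead}, this equals $\bsp_\lambda\Theta_G$ for some $G$. The polynomial $\Theta_G$ lies in $\cS$, hence in $\bar J_\bn^\ell$. So $g-\Theta_G\in\bar J_\bn^\ell$ is zero or has a smaller maximal $\lambda$. By induction $g\in\cS$.\qed

\end{document}
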